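# Morphing Schnyder drawings in a linear number of steps on a linear grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera-Cruz, Haxell and Lubiw showed that two weighted Schnyder drawings of an $n$-vertex triangulation are joined by a planar morph of $O(n^2)$ linear steps whose intermediate drawings lie on a $(6n-15)\times(6n-15)$ grid. We reduce the number of steps to fewer than $6n$ and the side of the grid to $3n-8$. Both bounds are optimal up to a constant factor. We also obtain $O(n)$ steps on an $O(n)\times O(n)$ grid for Schnyder drawings of arbitrary plane graphs, which answers a question of the same authors. The method flips regions bounded by three monochromatic paths, and realizes each flip by turning the region twice through $60^\circ$.

## 1 Introduction

Cairns [8] proved that two straight-line planar drawings of a plane triangulation can be deformed into each other without losing planarity. It is now known that $O(n)$ *linear morphs*, in which all vertices move along segments at constant speeds, suffice for every plane graph, and that $\Omega(n)$ may be needed [1, 2]; see also [11]. These algorithms do not keep the intermediate drawings on a small grid, and barycentric interpolation can lose an exponential factor in resolution [10]. Trees can be morphed on a polynomial grid [3]. Biedl, Lubiw and Spalding-Jamieson [5] achieve $O(n)$ steps on an $O(n)\times O(n)$ grid, but their edges bend.

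For straight edges on a linear grid, the best previous result we know of is due to Barrera-Cruz, Haxell and Lubiw [4]. They morph between weighted Schnyder drawings of a triangulation by flipping one directed triangle of the Schnyder wood at a time. This takes $O(n^2)$ steps on a grid of side $6n-15$. They ask whether the result extends to graphs that are not triangulated.

We show that $6n-19$ steps on a grid of side $3n-8$ suffice, for a class that contains all weighted Schnyder drawings (Theorem 4). Some pairs of Schnyder drawings need $\Omega(n)$ steps even without a grid (Theorem 11). The linear bounds extend to all plane graphs, connected or not, even when the two drawings come from different triangulations (Theorem 12).

In place of directed triangles we flip *trigons*, which are directed cycles made of three monochromatic paths. Any two Schnyder woods differ by fewer than $3n/2$ trigon flips. A trigon may enclose most of the graph, but we can turn its interior as a single piece while the faces outside stretch to make room.

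Section 2 gives background and introduces trigons. Section 3 states the main theorem and reduces it to two kinds of morph, which are constructed in Sections 4 and 5. Section 6 proves the lower bound, and Section 7 treats general plane graphs.

### 1.1 Definitions and notation

Graphs are simple and indices are taken modulo 3. A triangulation $T$ has $n\ge4$ vertices, with exterior vertices $a_1,a_2,a_3$ in clockwise order. By a face of $T$ we mean an interior face.

A *placement* assigns to each vertex $v$ a triple $(v_1,v_2,v_3)$, with the same sum for all vertices. We draw $v$ at the point $(v_2,v_3)$, in an affine frame in which the unit vectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$ appear as a clockwise equilateral triangle of side 1. Edges are straight. A placement of $T$ has *size* $N$ if $a_i=N\mathbf e_i$ for all $i$. Thus an integral planar drawing of size $N$ lies on an $N\times N$ grid.

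The linear morph $\langle\Gamma,\Gamma'\rangle$ consists of the placements $(1-\tau)\Gamma+\tau\Gamma'$ for $\tau\in[0,1]$. It is *planar* if all of them are planar drawings. We use the standard fact that a placement of $T$ is a planar drawing if every face is a nondegenerate triangle with the orientation it has in $T$.

## 2 Schnyder woods and their properties

A *Schnyder wood* $S$ of $T$ can be given by labelling the angles of the faces with $1,2,3$ so that:

- each face has labels $1,2,3$ in clockwise order;
- all angles at $a_i$ have label $i$;
- clockwise around an interior vertex, the label increases by 1 across exactly three edges and is otherwise constant.

These three edges are the *outgoing* edges of the vertex. Each interior edge is outgoing at exactly one end. An edge $u\to v$ has *colour* $k$ if its two labels at $v$ equal $k$. Its labels at $u$ are then $k-1$ on its right and $k+1$ on its left. Every triangulation has a Schnyder wood, and the following properties are known.

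**(S1)** [14, 15] From each interior vertex $v$, the edges of colour $i$ lead along a directed path $P_i(v)$ to $a_i$. The three paths meet only at $v$. Let $R_i(v)$ be the closed region bounded by $P_{i-1}(v)$, $P_{i+1}(v)$ and $a_{i-1}a_{i+1}$. If an interior vertex $u$ lies in $R_i(v)$, then $R_i(u)\subseteq R_i(v)$.

**(S2)** [9, 15] Give the faces positive weights with sum $N$, and let $v_i$ be the weight of $R_i(v)$. This gives a planar drawing of size $N$, called a *weighted Schnyder drawing*. Along an edge of colour $k$, the two coordinates other than the $k$-th strictly decrease. Unit weights give the *face-count drawing*, of size $2n-5$.

**(S3)** [7, 13] A *3-orientation* of the interior edges has outdegree 3 at interior vertices and 0 at exterior ones. Every 3-orientation comes from exactly one Schnyder wood.

Write $f^i$ for the corner of the face $f$ that has label $i$. The *gaps* of $f$ in a placement are
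$$\gamma_{ij}(f)=(f^i)_i-(f^j)_i\qquad(i\ne j).$$
An *$S$-placement* is one in which all gaps are nonnegative, and it is *strict* if all are positive. For a placement of positive size, this says that along each edge of colour $k$ the other two coordinates weakly, respectively strictly, decrease. An *$S$-drawing* is an $S$-placement that is a planar drawing. A *Schnyder drawing* is an $S$-drawing for some $S$. By (S2), weighted Schnyder drawings are strict $S$-drawings.

To keep the grid small we use Schnyder's method of counting vertices [15]. Let $X_i(v)$ be the set of vertices of $R_i(v)$ that are not on $P_{i-1}(v)$. These three sets are nonempty and partition $V(T)\setminus\{v\}$. The *vertex-count placement* has size $n-1$ and $v_i=|X_i(v)|$.

**Lemma 1.** *Let $u\to v$ be an edge of colour $k$ with $v$ interior. Then $X_j(v)\subseteq X_j(u)$ for $j\ne k$, and the inclusion is strict for $j=k-1$. The vertex-count placement is an $S$-placement with $\gamma_{i,i+1}(f)>0$ for all $f$ and $i$.*

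*Proof.* By (S1), $R_j(v)\subseteq R_j(u)$ for $j\neq k$.

For $j=k+1$, the excluded paths $P_k(u)$ and $P_k(v)$ differ only in $u$. By (S1) and (S2), $u\notin R_{k+1}(v)$, so the inclusion holds.

For $j=k-1$, consider a vertex of $R_{k-1}(v)$ on $P_{k+1}(u)$. It is on the boundary of $R_{k-1}(u)$, hence on that of $R_{k-1}(v)$. It is not on $P_k(v)$ by (S1), so it is on $P_{k+1}(v)$. This proves the inclusion, which is strict because $v\in X_{k-1}(u)\setminus X_{k-1}(v)$.

Thus $v_{k+1}\le u_{k+1}$, $v_{k-1}<u_{k-1}$ and $v_k>u_k$. These inequalities also hold if $v=a_k$, and they give the claim about gaps. ∎

### 2.1 Trigon flips

For a vertex $v$ of a directed cycle $C$, let $m(v)\in\{0,1,2\}$ be the number of outgoing edges of $v$ that lie strictly inside $C$. The next lemma collects standard facts (see [7, 12]).

**Lemma 2.** *Let $C$ be a counterclockwise directed cycle of length $\ell$ in $S$.*

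1. *Reversing $C$ gives a wood with the same labels outside $C$ and with labels increased by 1 inside $C$. An edge of $C$ of colour $k$ receives colour $k-1$.*
2. $\sum_{v\in C}m(v)=\ell-3$.
3. *If $C$ enters $v$ in colour $k$, it leaves $v$ in colour $k-1+m(v)$.*

*Proof.* Clockwise around $v\in C$ we meet the entering edge, the inside of $C$, the leaving edge, and the outside of $C$. Adding 1 to the inside labels therefore moves one increase from the leaving edge to the entering edge. This proves (1).

If $s$ vertices lie strictly inside $C$, then $3s+\ell-3$ edges do, and $3s$ of them leave those vertices. This proves (2).

Clockwise from an incoming edge of colour $k$, the outgoing edges have colours $k-1,k,k+1$. This proves (3). ∎

Call $v$ *reflex* if $m(v)=2$. A *trigon* is a directed cycle with no reflex vertex, and to *flip* it is to reverse it. By Lemma 2, a trigon has exactly three vertices with $m(v)=0$. A counterclockwise trigon thus consists of a path from $x$ to $y$ of colour 1, a path from $y$ to $z$ of colour 3, and a path from $z$ to $x$ of colour 2. Every directed triangle is a trigon.

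**Lemma 3.** *Two Schnyder woods that disagree on the direction of $d>0$ edges are joined by at most $(d-1)/2$ trigon flips. The flips can be found in $O(dn)$ time.*

*Proof.* Outdegrees agree in the two woods, so the $d$ edges form an edge-disjoint union of directed cycles. We reverse these one at a time. A cycle of length $\ell$ has $r\le(\ell-3)/2$ reflex vertices. Hence it suffices to show that a directed cycle $C$ with $r$ reflex vertices can be reversed by at most $r+1$ trigon flips. Flips are invertible, so we may assume that $C$ is counterclockwise. We use induction on $r$, the case $r=0$ being trivial.

From a reflex vertex $v$, take an outgoing edge into the inside of $C$ and follow its colour. By (S1) the path returns to $C$, for the first time at some $w\neq v$. Call this path $P$. Together with the part of $C$ from $w$ to $v$, it forms a counterclockwise directed cycle $C_1$. Once $C_1$ is reversed, the rest of $C$ and the reversed path $P$ form a counterclockwise directed cycle $C_2$. Reversing $C_2$ restores $P$, so the net effect is to reverse $C$.

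The vertex $v$ is reflex in neither cycle, because $P$ uses one of its two inward edges. An inner vertex of $P$ has one outgoing edge on each side of $P$, so it is not reflex either. The inward edges at any other vertex of $C$ are divided between $C_1$ and $C_2$. The two cycles therefore have at most $r-1$ reflex vertices in total, and by induction they need at most $r+1$ flips. Each splitting takes $O(n)$ time. ∎

## 3 Main result

**Theorem 4.** *Let $S$ and $S'$ be Schnyder woods of an $n$-vertex triangulation that disagree on the direction of $d$ edges. Let $\Gamma$ be an $S$-drawing and $\Gamma'$ an $S'$-drawing. There are drawings $\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_{k+1}=\Gamma'$ with*
$$k+1\le\max(1,2d-1)\le 6n-19$$
*such that every $\langle\Gamma_i,\Gamma_{i+1}\rangle$ is planar and $\Gamma_1,\dots,\Gamma_k$ are integral of size $3n-8$. They can be computed in $O(n^2)$ time.*

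In particular, if $\Gamma$ and $\Gamma'$ are weighted Schnyder drawings scaled to size $3n-8$, the exterior triangle never moves.

The theorem follows from the next two sections. By Lemma 6 (Section 4), one linear morph joins any two drawings of the same wood. This settles the case $d=0$. Otherwise, take the $s\le(d-1)/2$ trigon flips of Lemma 3. By Theorem 9 (Section 5), each flip is realized by three planar linear morphs through integral drawings of size $3n-8$, computable in $O(n)$ time. Lemma 6 links these $s$ short morphs to each other and to $\Gamma$ and $\Gamma'$. The total is $4s+1\le2d-1$ steps, and $d\le 3n-9$.

## 4 Morphing within one Schnyder wood

Call a labelled triangle *proper* if its gaps are nonnegative and
$$\gamma_{12}\gamma_{23}\gamma_{31}+\gamma_{21}\gamma_{32}\gamma_{13}>0 .$$

**Lemma 5.** *A triangle $f$ with nonnegative gaps is nondegenerate if and only if it is proper. In that case $f^1,f^2,f^3$ are in clockwise order.*

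*Proof.* Let $M=(\gamma_{ij})$, with zero diagonal. Its $j$-th column is $h-f^j$, where $h=((f^1)_1,(f^2)_2,(f^3)_3)$. So the columns form a copy of $f$ turned through $180^\circ$, and they have a common sum $s\ge0$. If $s=0$, all gaps vanish and $f$ is a point. If $s>0$, the sign of $\det M$ gives the orientation of the columns relative to $\mathbf e_1,\mathbf e_2,\mathbf e_3$. This determinant is the displayed expression. ∎

A proper triangle stays proper when its gaps increase. Gaps are also linear in the placement. Hence, in a linear morph from a triangle with nonnegative gaps to a proper triangle, the triangle is proper at all times $\tau>0$. Applying this to every face extends the lemma of [4] on changing weights.

**Lemma 6.** *The linear morph from an $S$-placement to an $S$-drawing is planar at all times $\tau>0$. The linear morph between two $S$-drawings is planar.* ∎

By Lemmas 1 and 5, the vertex-count placement is an $S$-drawing.

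We can *pad* a placement of size $N$ to any size $N'\ge N$ by adding $(N'-N)\mathbf e_1$ to every interior vertex and putting $a_i$ at $N'\mathbf e_i$. Up to translation, this only moves $a_j$ by $(N'-N)(\mathbf e_j-\mathbf e_1)$ for $j=2,3$. So no gap decreases, and faces without exterior vertices keep their shape.

## 5 Morphing to flip a trigon

Throughout this section, $C$ is a counterclockwise trigon of $S$ with corners $x,y,z$ as in Section 2.1, and $S'$ is obtained by flipping $C$. The flip shifts the labels inside $C$, which corresponds to a rotation through $120^\circ$. We turn the inside of $C$ through $60^\circ$ starting from an $S$-drawing, turn it through $-60^\circ$ starting from an $S'$-drawing, and join the two results by one linear morph. We first describe how the faces outside $C$ make room.

It is convenient to work with edge vectors. An assignment of vectors to directed edges, with opposite vectors for opposite directions, defines a placement up to translation exactly when its sum around every face is zero. Put
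$$\mathbf u_i=\mathbf e_{i-1}-\mathbf e_{i+1},\qquad\text{so that}\quad \mathbf u_1+\mathbf u_2+\mathbf u_3=0 .$$
The clockwise rotation $\rho$ through $60^\circ$ satisfies $\rho\mathbf u_i=-\mathbf u_{i-1}$ and $\rho^2\mathbf u_i=\mathbf u_{i+1}$. It preserves integrality.

*Side $i$* of a face $f$ is the edge directed from $f^{i+1}$ to $f^{i-1}$. Its vector is
$$-\gamma_{i-1,i+1}(f)\,\mathbf u_{i+1}-\gamma_{i+1,i-1}(f)\,\mathbf u_{i-1}.\tag{1}$$
Thus adding $\mathbf u_i$, $-\mathbf u_{i+1}$ or $-\mathbf u_{i-1}$ to side $i$ decreases no gap of $f$. An edge of colour $k$ is side $k+1$ of the face on its right, and its reverse is side $k-1$ of the face on its left. The exterior edge $a_{i+1}a_{i-1}$ is side $i$ of its face.

Starting at a face $f$, walk from face to face, always leaving through side $i$. Each face is entered through a side other than side $i$, so its corner with label $i$ is an end of the edge just crossed. Therefore, in a strict drawing,
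$$h_i(g):=(g^i)_i\quad\text{strictly decreases along the faces }g\text{ of the walk.}\tag{2}$$
So the walk ends by crossing $a_{i+1}a_{i-1}$.

The *crack* $c_i(f)$ assigns $\mathbf u_i$ to side $i$ of each face of this walk, and zero to all other edges. Its clockwise sum is $\mathbf u_i$ around $f$ and zero around every other face. Adding a crack decreases none of the gaps in (1). Adding $c_1(f)+c_2(f)+c_3(f)$ to a placement of size $N$ gives a placement of size $N+1$. This is the effect of one more unit of weight on $f$, but we shall also use the three cracks separately.

Let $L_t$ be the path of $C$ that has colour $t-1$. So $L_1$ runs from $y$ to $z$, $L_2$ from $x$ to $y$, and $L_3$ from $z$ to $x$. An edge $e\in L_t$ is side $t$ of a face $g_e$ outside $C$, and its reverse is side $t+1$ of a face $f_e$ inside $C$. The key property of trigons is that a crack leaving $C$ never returns.

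**Lemma 7.** *If $e\in L_t$ and $i\ne t$, then $c_i(g_e)$ does not cross $C$. If $f$ is inside $C$, then $c_i(f)$ crosses $C$ exactly once, at an edge of $L_{i-1}$.*

*Proof.* By cyclic symmetry let $i=1$. Suppose that $c_1(g_e)$ crosses $C$, for the first time at the edge $e'$. Then $e'$ is side 1 of $g_{e'}$, so $e'\in L_1$.

The faces outside $C$ have the same labels in $S$ and $S'$. By (2), $h_1(g_e)\ge h_1(g_{e'})$ in a strict drawing of either wood. Here $h_1(g_e)$ is the first coordinate of an end of $e$, while $h_1(g_{e'})$ exceeds the first coordinates of both ends of $e'$. So in both drawings, some vertex of $L_t$ has a larger first coordinate than some vertex of $L_1$.

In $S$, the route from $y$ through $z$ to $x$ along $L_1$ and $L_3$ is directed and has colours 3 and 2. The first coordinate decreases along it, which rules out $t=3$. In $S'$, the route from $z$ through $y$ to $x$ along $L_1$ and $L_2$ is directed and has colours 2 and 3. This rules out $t=2$.

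A crack $c_i(f)$ that starts inside $C$ must leave it. It does so through side $i$ of some $f_e$, so $e\in L_{i-1}$. It then continues as $c_i(g_e)$, which does not cross $C$. ∎

We can now turn the inside of $C$.

**Lemma 8.** *Let $\Gamma$ be an integral $S$-drawing of size $N$, and in its coordinates put*
$$\sigma=x_3+y_2+z_1,\qquad \mu=x_1+y_3+z_2 .$$
*There are integral placements $A$ of size $N+\sigma-\mu$ and $B$ of size $2N+\sigma-2\mu$ such that:*

1. *every gap in $A$ is at least the corresponding gap in $\Gamma$;*
2. *the same holds in $B$ for the faces outside $C$;*
3. *each edge on or inside $C$ has as its vector in $B$ the image under $\rho$ of its vector in $A$.*

*Proof.* For $e\in L_t$, let $p_e,q_e\ge 0$ be the amounts by which coordinates $t$ and $t+1$ decrease along $e$ in $\Gamma$. The vector of $e$ is then $q_e\mathbf u_t-p_e\mathbf u_{t+1}$. Summing along the three paths gives
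$$Q:=\sum_{e\in C}q_e=(y_2-z_2)+(x_3-y_3)+(z_1-x_1)=\sigma-\mu .$$
Define
$$A=\Gamma+\sum_{e\in C}q_e\bigl(c_1(f_e)+c_2(f_e)+c_3(f_e)\bigr).$$
This placement has size $N+Q$ and satisfies condition 1.

By Lemma 7, the added cracks that cross $L_t$ are exactly those of index $t+1$, and each crosses it once. Moreover, $c_{t+1}(f_e)$ crosses at $e$ itself when $e\in L_t$. So the vector of $e\in L_t$ in $A$ is $q_e\mathbf u_t-\bar p_e\mathbf u_{t+1}$, where
$$\bar p_e\ge p_e+q_e,\qquad \sum_{e\in L_t}(\bar p_e-p_e)=Q.\tag{3}$$

Define $B$ on and inside $C$ by condition 3. The vector of $e\in L_t$ becomes
$$-q_e\mathbf u_{t-1}+\bar p_e\mathbf u_t
=(q_e\mathbf u_t-p_e\mathbf u_{t+1})-(\bar p_e-p_e-q_e)\,\mathbf u_{t+1}-\bar p_e\,\mathbf u_{t-1}.\tag{4}$$
On all remaining edges put
$$B=\Gamma+\sum_{t}\sum_{e\in L_t}\Bigl((\bar p_e-p_e-q_e)\,c_{t+1}(g_e)+\bar p_e\,c_{t-1}(g_e)\Bigr).\tag{5}$$
By Lemma 7, these cracks touch no edge on or inside $C$. The two cracks associated with $e$ cancel, in the sum around $g_e$, the last two terms of (4). Hence the sum around every face is zero and $B$ is a placement. The coefficients in (5) are nonnegative by (3), so (1) and (4) give condition 2.

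The exterior edge $a_{i+1}a_{i-1}$ has a vector $N_i\mathbf u_i$ in $B$. These three vectors sum to zero, so $N_1=N_2=N_3$. The cracks of index 1 in (5) come from $L_3$ and $L_2$. By (3),
$$N_1=N+\bigl(Q-(z_1-x_1)\bigr)+\bigl(Q+(x_2-y_2)\bigr)=2N+2Q-\sigma=2N+\sigma-2\mu .$$
All the vectors used are integral. ∎

**Theorem 9.** *There are integral drawings $A,B,B',A'$ of size $3n-8$ such that $A$ is an $S$-drawing, $A'$ is an $S'$-drawing, and $\langle A,B\rangle$, $\langle B,B'\rangle$ and $\langle B',A'\rangle$ are planar. They can be computed in $O(n)$ time.*

*Proof.* Apply Lemma 8 to the vertex-count drawing, for which $N=n-1$ and $\mu\ge3$. Lemma 1, used along the three paths of $C$, gives
$$X_2(y)\subseteq X_2(x),\qquad X_1(z)\subseteq X_1(y),\qquad X_3(x)\subseteq X_3(z).$$
Thus $X_3(x)$, $X_2(y)$ and $X_1(z)$ are pairwise disjoint, and $\sigma\le n$. So $A$ has size at most $2n-4$ and $B$ has size at most $3n-8$. Pad both to size $3n-8$.

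Reflecting $T$ and exchanging the indices 2 and 3 turns the clockwise trigon of $S'$ into a counterclockwise one. Apply the same construction there and reflect back. This gives an $S'$-drawing $A'$ and a placement $B'$. The faces outside $C$ are proper in $B'$, and the faces inside are those of $A'$ turned by $\rho^{-1}$.

A face outside $C$ has the same labels in $S$ and $S'$ and is proper in all four placements. It therefore stays proper during all three morphs.

Now consider a face inside $C$. During $\langle A,B\rangle$ it is transformed by $(1-\tau)I+\tau\rho$. This is a rotation combined with a scaling by a factor of at least $\sqrt3/2$, so the face keeps its orientation. The same reasoning applies to $\langle B',A'\rangle$.

For $\langle B,B'\rangle$, turn the whole morph by $\rho^{-1}$. The face then moves from its shape in $A$ to its shape in $\rho^{-2}A'$. The first shape is proper for the labels of $S$. So is the second, by (1), because side $i$ in $S$ is side $i+1$ in $S'$ and $\rho^{-2}\mathbf u_{j+1}=\mathbf u_j$. Hence the turned face is proper throughout.

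The vertex-count drawing takes $O(n)$ time [15]. For fixed $i$, the walks that define the cracks form a tree on the faces. A weighted sum of cracks is therefore computed by one traversal of each of three trees. ∎

This completes the proof of Theorem 4. On the grid of [4], the same construction also keeps vertices away from edges during the motion.

**Corollary 10.** *With size $6n-15$ in place of $3n-8$, the morph of Theorem 4 can be chosen so that, at every moment between $\Gamma_1$ and $\Gamma_k$, each vertex has distance at least $3/4$ from every edge not incident to it.*

*Proof.* Apply Lemma 8 to face-count drawings, where $N=2n-5$ and all gaps are at least 1. The inclusions used above hold for the regions too, so $R_3(x)$, $R_2(y)$ and $R_1(z)$ pairwise share no face. Hence $\sigma\le N$ and all sizes are at most $3N$.

In a triangle with all gaps at least 1, each corner has distance at least $\sqrt3/2$ from the opposite edge. At every moment, each face is a rotated copy of such a triangle, scaled by at least $\sqrt3/2$. Finally, the smallest distance between a vertex and a non-incident edge of a triangulation is attained within a face (see [10]). ∎

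## 6 A lower bound

We use the turning argument of Angelini et al. [2]. The example consists of nested triangles, as in [10]. What has to be checked is that Schnyder drawings can be twisted far enough.

**Theorem 11.** *Let $n\ge6$ and $k=\lfloor n/3\rfloor$. Some $n$-vertex triangulation has two face-count drawings between which every planar morph made of linear steps has more than $(k-2)/3$ steps. If the exterior vertices stay fixed, it has more than $2(k-2)/3$ steps.*

*Proof.* Take nested triangles $C_1,\dots,C_k$, with $C_1$ exterior, and join consecutive triangles so that they span an octahedron. Direct the joining edges outwards. Insert any remaining vertices one by one into faces between $C_1$ and $C_2$, each with three outgoing edges. By (S3), directing $C_2,\dots,C_k$ all counterclockwise gives a wood $S$, and directing them all clockwise gives a wood $S'$.

Morph between their face-count drawings by flipping these $k-1$ triangles as in Section 5, and follow a side $e$ of the innermost face. By (1), its vector starts in a sector of angle $120^\circ$. Each step $\langle A,B\rangle$ or $\langle B',A'\rangle$ turns $e$ clockwise through exactly $60^\circ$, and we turn the sector with it. During all other steps, $e$ stays in the current sector. So $e$ turns through at least $(k-2)\cdot120^\circ$ in total, while the exterior edges do not turn.

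In any planar morph, the turning angles of two edges of a face differ by the change in the angle between them. Following a chain of faces, we see that the turning of $e$ relative to an exterior edge depends only on the first and last drawings. In one planar linear step, the vector of an edge moves along a segment that avoids the origin, so it turns through less than $180^\circ$. The relative turning per step is therefore less than $360^\circ$, and less than $180^\circ$ if the exterior is fixed. ∎

Every grid drawing of $k$ nested triangles has width and height $\Omega(k)$. So the same example shows that the grid in Theorem 4 is optimal up to a constant factor.

## 7 Morphing general plane graphs

Let $G$ be a plane graph. Its embedding includes the choice of exterior face and the nesting of its components. A *Schnyder subdrawing* of $G$ is a planar drawing of $G$ obtained by restricting an $S$-placement of some triangulation $T\supseteq G$ whose interior vertices are those of $G$.

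This class contains all of Schnyder's *barycentric representations* [15]. These are the placements in which, for every edge $uv$ and every other vertex $w$, some index $i$ has $w_i>\max(u_i,v_i)$. Indeed, after adding three distant vertices and perturbing, the pairs $uv$ with this property form the TD-Delaunay triangulation, which is a strict drawing for one of its woods [6]. One then lets the perturbation tend to zero.

**Theorem 12.** *Any two Schnyder subdrawings of an $n$-vertex plane graph are joined by a planar morph of $O(n)$ linear steps whose intermediate drawings lie on an $O(n)\times O(n)$ grid.*

The two drawings may come from unrelated triangulations. We give two lemmas that change the triangulation in a constant number of steps, and then combine them with Theorem 4.

We say that $T'$ arises from $T$ by a *split* if $T=T'/vw$, where the edge $vw$ has interior ends and lies on no separating triangle. Inserting a vertex of degree 3 into a face with an interior corner is a special case. Extending a wood across a split goes back to Schnyder [14].

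**Lemma 13.** *Let $T'$ arise from $T=T'/vw$ by a split, and let $G\subseteq T'$ omit $v$ or $w$. For every wood $S$ of $T$ there is a wood $S'$ of $T'$ such that the two face-count drawings, restricted to $G$, are joined by at most two planar linear morphs on a grid of side $O(|V(T')|)$.*

*Proof.* Let $s,s'$ be the common neighbours of $v$ and $w$. Name them so that, at the merged vertex of $T$, the remaining edges of $w$ lie clockwise between the edges to $s$ and $s'$. Let $m$ of these remaining edges be outgoing in $S$. Exchanging $v$ and $w$ if necessary, we have $m\le1$. By cyclic symmetry, assume that the labels at the merged vertex in this sector run from $1$ to $1+m$.

Keep the labels of all old faces. Label the new face $(v,s,w)$ with $(1,2,3)$, and the new face $(v,w,s')$ with $(1+m,2+m,3+m)$. At $s$ and $s'$, an angle is divided into two with the same label. At $v$, the label increases by $m$ across $vw$. At $w$, it increases across $ws$, across $ws'$, across $m$ old edges, and by $1-m$ across $wv$. So this is a wood $S'$, in which $vs$ and $vs'$ keep their colours and directions.

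*Case $m=0$.* The edge $w\to v$ has colour 1, and the remaining edges of $w$ are incoming of colour 1. The inequalities of (S2) are transitive. Hence the face-count drawing of $S'$, with $w$ omitted, is a strict $S$-drawing of $T$. Morph to it by Lemma 6, keeping $w$ at $v$. Then move $w$ alone to its final position. In this second step the signed area of each face is affine in time, nonnegative at the start and positive at the end. So $T'$ is planar for $\tau>0$.

*Case $m=1$.* Use one linear morph, starting with $w$ at $v$. The old faces stay proper. The edge $v\to w$ has colour 3, so $w-v$ has sign pattern $(-,-,+)$ for $\tau>0$. The edges $vs$ and $vs'$ have colour 1 or 2, so each keeps one of the patterns $\pm(+,-,-)$, $\pm(-,+,-)$ throughout. Thus the new faces are nondegenerate for $\tau>0$, and by continuity they are correctly oriented.

In both cases, while $w$ is at $v$ the graph $G$ is drawn as a subgraph of a planar drawing of $T$. ∎

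Next we recall how separating triangles appear in a weighted Schnyder drawing; compare [4, Section 6]. Let $C$ be a separating triangle, or the exterior triangle, with total weight $W$ inside. By the count in Lemma 2(2), no edge is directed from $C$ to its inside. So the corners can be named $b_1,b_2,b_3$ in such a way that $P_i(v)$ passes through $b_i$ for every $v$ inside $C$.

The position of such a vertex is then $c+\beta(v)$, where $\beta$ is the weighted Schnyder drawing of the inside of $C$. The vector $c$, the names $b_i$, and the positions of all other vertices depend only on $W$ and on the wood and weights outside $C$. The open triangle
$$\Delta(C)=\{c+\beta:\ \beta_1,\beta_2,\beta_3>0,\ \beta_1+\beta_2+\beta_3=W\}$$
lies inside $C$. To see this, replace the inside of $C$ by one vertex with three arbitrary positive face weights of sum $W$.

**Lemma 14.** *Let triangulations $H,H'\supseteq G$ have $O(n)$ vertices. Suppose that they agree except in the region inside a triangle $C$ and outside triangles $C_1,\dots,C_r$. Assume that all these triangles are vertex-disjoint, that the $C_j$ have disjoint interiors contained in that of $C$, and that the closed region is disjoint from $G$. Take woods of $H$ and $H'$ whose edge directions agree outside $C$, on $C$, and strictly inside each $C_j$. Then their face-count drawings, restricted to $G$, are joined by $O(1)$ planar linear morphs on an $O(n)\times O(n)$ grid.*

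*Proof.* Let $W$ be the larger of the two numbers of faces inside $C$. In each drawing, raise the weight of the face inside $C$ on the edge $b_2b_3$ until the total weight inside $C$ is $2W$. By Lemma 6 this takes one step. The two drawings now agree outside $C$ and have the same $\Delta(C)$.

The heavy face belongs to $R_1(v)$ for every $v$ inside $C$. So in the coordinates $(X,Y)=(\beta_2,\beta_3)$, all these vertices lie in the square $[0,W]^2$, whose interior is contained in $\Delta(C)$. The part of $G$ inside $C$ lies in the disjoint open triangles
$$\Delta(C_j)=\{X>X_j,\ Y>Y_j,\ X+Y<X_j+Y_j+W_j\},$$
which are contained in the square and satisfy $\sum_j W_j\le W$. (We ignore any $C_j$ that is a face.)

The contents of $\Delta(C_j)$ in the two drawings differ by a translation and a cyclic shift of the three coordinates. Such a shift is a rotation of $\Delta(C_j)$ onto itself through $0^\circ$ or $\pm120^\circ$. The corresponding linear morph is a similarity at all times, and it stays in $\Delta(C_j)$ by convexity. So one step corrects all the shifts.

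It remains to translate the triangles. In each drawing, move them horizontally so that their projections to the $X$-axis become consecutive intervals starting at 0, in the order of the $X_j$. Two triangles that meet a common horizontal line cut it in disjoint intervals whose left ends are their values $X_j$. These intervals have the same order before and after the move, so they do not collide.

Three more steps join the two resulting arrangements. First move the triangles vertically to consecutive $Y$-intervals starting at 0. Then move them horizontally to their target $X$-intervals, and finally vertically to their targets. In each step, one family of projections stays disjoint. All moves take place within the square and end at integral positions. ∎

*Proof of Theorem 12.* We process each of the two drawings as follows. Let it come from a triangulation $T$ and a wood $S$. By Lemma 6, one step that is planar on $G$ leads to the face-count drawing of $S$. Using one split each, attach a pendant edge to every isolated vertex, and regard these edges as part of $G$.

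*Adding rings.* Consider a closed walk of length $\ell\ge2$ along the boundary of a face of $G$. For each edge $e$ of the walk, counted with multiplicity, insert a vertex $s_e$ into the adjacent triangle on that side. Then, at each angle of the walk, at a vertex $v$ between edges $e$ and $e'$, split $v$. The new vertex is adjacent to $v$, $s_e$ and $s_{e'}$, and it takes over all edges in this angle strictly between $vs_e$ and $vs_{e'}$.

The $2\ell$ new vertices form a cycle $Z_1$, and the triangles between the walk and $Z_1$ depend only on the walk. Repeat the construction on the far side of $Z_1$ to obtain $Z_2$, and again to obtain $Z_3$. Doing this for every boundary walk takes $O(n)$ splits and yields a triangulation $T^+$.

*Contracting the middle rings.* Write $Z_2=r_1r_2\cdots r_m$, with a numbering that depends only on the walk. Merge $r_3,\dots,r_m$ in this order, so that $Z_2$ becomes a triangle. The cycle $Z_2$ has no chord. Every other vertex adjacent to it lies on $Z_1$ or $Z_3$ and is joined to it by a fan of at most three consecutive edges. So the ends of each contracted edge have only two common neighbours, since a further one would have to be adjacent to all of $r_m,r_1,r_2,r_3$.

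Let $H$ be the result of contracting all middle rings. Then $T^+$ arises from $H$ by $O(n)$ splits as well. For any wood of $H$, apply Lemma 13 along the splits from $T$ to $T^+$ and along those from $H$ to $T^+$. Join the two resulting drawings of $T^+$ by Theorem 4. This takes the given drawing of $G$ to the face-count drawing of the chosen wood of $H$, in $O(n)$ steps on an $O(n)\times O(n)$ grid.

*Exchanging the fillings.* In $H$, the contracted ring around the outside of a component $K$ of $G$ is a triangle $C_K$ that encloses $K$. The contracted ring along the outer boundary of a bounded face $F$ of $G$ is a triangle $C_F$, which encloses the components that form the holes of $F$. For the unbounded face, let $C_F$ be the exterior triangle. The *filling* of $F$ is the part of $H$ inside $C_F$ and outside the triangles $C_K$ of its holes.

Outside the fillings, $H$ depends only on the plane graph $G$. So the triangulations $H$ and $H'$ obtained from the two given drawings differ only in their fillings. The triangles $C_K$ and $C_F$ cut them into pieces, each of which is a triangulation. Fix a 3-orientation of every piece, using the same one for the pieces common to $H$ and $H'$. For any choice of fillings, these combine to a 3-orientation, and hence to a wood by (S3).

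Replace the fillings of $H$ by those of $H'$, one face of $G$ at a time. By Lemma 14, each of the $O(n)$ replacements takes $O(1)$ steps on an $O(n)\times O(n)$ grid. ∎

## 8 Conclusions and open problems

The worst-case number of linear steps needed to morph between Schnyder drawings is $\Theta(n)$. This number is achieved with straight edges on an $O(n)\times O(n)$ grid, for triangulations and for arbitrary plane graphs.

We have not settled the problem, stated in [5], of morphing between *arbitrary* straight-line drawings on an $O(n)\times O(n)$ grid. For triangulations, Theorem 4 reduces it to reaching any one Schnyder drawing from a given drawing while staying on such a grid.

Two smaller questions remain. With the exterior triangle fixed, the worst-case number of steps lies between $2n/9-O(1)$ and $6n$, and we do not know the right constant. Also, the morph of Theorem 12 need not keep faces convex. It would be interesting to know whether trigon flips can be adapted to the Schnyder woods of 3-connected graphs so as to preserve convexity on a linear grid.

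## References

1. S. Alamdari, P. Angelini, F. Barrera-Cruz, T. M. Chan, G. Da Lozzo, G. Di Battista, F. Frati, P. Haxell, A. Lubiw, M. Patrignani, V. Roselli, S. Singla, B. T. Wilkinson. How to morph planar graph drawings. *SIAM J. Comput.* 46, 2017.
2. P. Angelini, G. Da Lozzo, G. Di Battista, F. Frati, M. Patrignani, V. Roselli. Morphing planar graph drawings optimally. *ICALP 2014*.
3. F. Barrera-Cruz, M. Borrazzo, G. Da Lozzo, G. Di Battista, F. Frati, M. Patrignani, V. Roselli. How to morph a tree on a small grid. *WADS 2019*.
4. F. Barrera-Cruz, P. Haxell, A. Lubiw. Morphing Schnyder drawings of planar triangulations. *Discrete Comput. Geom.* 61, 2019. arXiv:1411.6186.
5. T. Biedl, A. Lubiw, J. Spalding-Jamieson. Morphing planar graph drawings via orthogonal box drawings. *GD 2024*. arXiv:2409.04074.
6. N. Bonichon, C. Gavoille, N. Hanusse, D. Ilcinkas. Connections between theta-graphs, Delaunay triangulations, and orthogonal surfaces. *WG 2010*.
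7. E. Brehm. *3-orientations and Schnyder 3-tree-decompositions*. Diploma thesis, FU Berlin, 2000.
8. S. S. Cairns. Deformations of plane rectilinear complexes. *Amer. Math. Monthly* 51, 1944.
9. R. Dhandapani. Greedy drawings of triangulations. *Discrete Comput. Geom.* 43, 2010.
10. G. Di Battista, F. Frati. From Tutte to Floater and Gotsman: on the resolution of planar straight-line drawings and morphs. *Discrete Math. Theor. Comput. Sci.* 27:2, 2025.
11. J. Erickson, P. Lin. Planar and toroidal morphs made easier. arXiv:2106.14086.
12. S. Felsner. Lattice structures from planar graphs. *Electron. J. Combin.* 11, 2004.
13. H. de Fraysseix, P. Ossona de Mendez. On topological aspects of orientations. *Discrete Math.* 229, 2001.
14. W. Schnyder. Planar graphs and poset dimension. *Order* 5, 1989.
15. W. Schnyder. Embedding planar graphs on the grid. *SODA 1990*.
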